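# Characterizing PJR+, EJR+, and the Core without Assuming Lower Quota

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Peters (2026) characterized the proportionality notions PJR+ and EJR+ in approval-based multiwinner voting. Their exact characterizations assume that a notion agrees with lower quota on party lists and that its violations are certified by cohesive groups of voters. We obtain exact characterizations without either hypothesis, and we also characterize the core and the sub-core. Lower quota is derived from axioms that mention no quota. The main one says that a committee for several equal districts is proportional exactly when it is proportional in each district. The core is then the only always satisfiable notion that is faithful, homogeneous, separable in this sense, and monotone in the number of candidates that coalitions need to improve. These five axioms are independent. A variant of the district axiom gives the Droop versions of all four notions, with continuity added for the core and the sub-core.

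## 1 Introduction

A proportionality notion specifies which committees represent an electorate adequately. Approval-based multiwinner voting has many such notions, and one would like principled reasons to choose among them.

Dong and Peters (2026) provided such reasons by applying the axiomatic method to the notions themselves. They proved that a notion refines PJR+ whenever it satisfies lower quota on party lists, independence of losers, monotonicity, and robustness to fully satisfied voters. One more axiom yields a refinement of EJR+. To obtain exact characterizations, they assume that the notion *equals* lower quota on party lists and has a witness function that points only to cohesive groups.

Both assumptions are substantial. The first prescribes the number of seats that each party is owed, and the second excludes the core from the outset. Dong and Peters leave open whether lower quota can itself be justified, whether PJR+ can be characterized without cohesive witnesses, and whether the sub-core and the core can be characterized. They also expect analogous results for the Droop quota. The question about the core has gained importance since Becker, Greger, and Peters (2026) proved that the core is never empty.

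### 1.1 Our Contribution

We answer these questions using a common base of four axioms. We call a notion *regular* if it is always satisfiable, follows the ballot of a single voter, is unaffected by replicating the electorate, and judges equal districts separately.

In Section 3, we show that regularity can replace lower quota. A regular notion that satisfies the other three axioms of Dong and Peters refines PJR+ and coincides with lower quota on party lists (Theorem 3).

In Section 4, we characterize PJR+ and EJR+ exactly, without witness functions (Theorem 5). Their place is taken by Sen's expansion axiom and by an axiom about groups that receive more seats than they could claim.

In Section 5, we turn to the core. It is the coarsest notion satisfying lower quota, robustness to fully satisfied voters, and a strengthening of monotonicity (Theorem 6). It is also the *only* regular notion that is monotone in the improvement costs of coalitions (Theorem 8). The same theorem characterizes the sub-core.

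| Axiom | PJR+ | EJR+ | Sub-core | Core |
|---|---|---|---|---|
| Regularity | ★ | ★ | ★ | ★ |
| Independence of losers, monotonicity, robustness to fully satisfied voters | ★ | ★ | implied | implied |
| Expansion | ★ | ★ | | |
| Independence of approval swaps | | ★ | | |
| Robustness to overrepresented voters | ★ | ★ (weak) | | |
| Cost monotonicity | | | ★ ($\kappa^{\subset}$) | ★ ($\kappa$) |

*Table 1: The axioms used in each exact characterization. For the Droop quota, the last two columns also use continuity.*

### 1.2 Related Work

**Proportionality Notions.** The core is due to Aziz et al. (2017), the sub-core to Munagala, Shen, and Wang (2022), and PJR+ and EJR+ to Brill and Peters (2023). Casey and Elkind (2025) study Droop versions. Stronger notions and their relationships are developed by Teh (2026), Gölz and Yaghoubizade (2026), Becker et al. (2026), and Casey (2026).

**Characterizations in Multiwinner Voting.** The closest work is that of Dong and Peters (2026). We use their framework, and we indicate where we reuse their arguments. Boehmer et al. (2026) characterize a variant of PJR+ for candidates with qualities, again assuming a form of lower quota. Lackner and Skowron (2021) characterize voting rules through their behavior on party lists.

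**Origins of the Axioms.** Faithfulness, homogeneity, and continuity come from the theory of scoring rules (Smith, 1973; Young, 1974, 1975). Separability is related to the uniformity axiom of Balinski and Young (2001), but concerns only districts of equal size. Cost monotonicity is modeled on the monotonicity conditions of Maskin (1999) and Young (1985).

**Characterizations of Cores.** Peleg (1985) characterizes the core of cooperative games. Kara and Sönmez (1996) use Maskin monotonicity to show that certain matching rules select all stable matchings. To force a notion to accept an outcome, we embed the outcome in a larger instance. This follows the idea of the bracing lemma (see Thomson, 2011).

## 2 Approval-Based Multiwinner Voting

### 2.1 Notation and Definitions

An *instance* $\mathcal I=(N,A,C,k)$ has a set $N$ of $n\ge1$ voters, a finite set $C$ of candidates, ballots $A_i\subseteq C$, and $k$ seats, where $1\le k\le|C|$. A voter with an empty ballot *abstains*. The supporters of a candidate $c$ form the set $N_c$. The instance $t\mathcal I$ replaces each voter by $t$ copies, and $\mathcal I_{|C'}$ keeps only the candidates in $C'$.

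A *committee* is a set $W\subseteq C$ of size $k$, and the pair $(\mathcal I,W)$ is an *outcome*. Candidates in $W$ are *winners*, and the others are *losers*. We write $u_i=|A_i\cap W|$ and $W(S)=W\cap\bigcup_{i\in S}A_i$.

A *notion* $f$ assigns a set $f(\mathcal I)$ of committees to each instance. It *accepts* $(\mathcal I,W)$ if $W\in f(\mathcal I)$. Throughout, notions are invariant under renaming voters and candidates. We write $f\subseteq g$ if $g$ accepts every outcome that $f$ accepts.

To treat both quotas together, fix $\delta\in\{0,1\}$. The *quota* of an instance is
$$q=\frac{n}{k+\delta}.$$
For an integer $\ell\ge1$, a set $S$ of voters is *$\ell$-large* if $|S|\ge\ell q$ in the Hare case $\delta=0$, and if $|S|>\ell q$ in the Droop case $\delta=1$. In both cases, $N$ is $k$-large and no set is $(k+1)$-large. We will also use the following fact.

> **(Q)** If the disjoint union of $S_1,\dots,S_p$ is $(\ell_1+\dots+\ell_p)$-large, then some $S_j$ is $\ell_j$-large.

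### 2.2 Proportionality Notions

Given an outcome, voter $i$ *prefers* $T\subseteq C$ if $|A_i\cap T|>u_i$. She *inclusion-prefers* $T$ if $A_i\cap T\supsetneq A_i\cap W$. The *cost* $\kappa(S)$ of a nonempty set $S$ is the least size of a set $T$ that all voters in $S$ prefer. It is $\infty$ if there is no such set. The cost $\kappa^{\subset}(S)$ is defined in the same way using inclusion-preference.

**Definition 1.** A committee satisfies

- *PJR+* if there is no loser $c$ with a $(|W(S)|+1)$-large set $S\subseteq N_c$;
- *EJR+* if there are no loser $c$, integer $\ell\ge 1$, and $\ell$-large set $S\subseteq N_c$ with $u_i<\ell$ for all $i\in S$;
- the *core* if no set $S$ of finite cost is $\kappa(S)$-large;
- the *sub-core* if no set $S$ of finite cost is $\kappa^{\subset}(S)$-large.

The core refines the sub-core. Both the sub-core and EJR+ refine PJR+.

In a *party-list instance*, any two ballots are equal or disjoint. The nonempty ballots are called *parties*. The set $\mathrm{LQ}(\mathcal I)$ consists of the committees $W$ such that no party $P\not\subseteq W$ is the ballot of a $(|P\cap W|+1)$-large set of voters. A notion satisfies *lower quota* if $f(\mathcal I)\subseteq\mathrm{LQ}(\mathcal I)$ on all party-list instances. It is a *lower quota extension* if equality holds.

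The following axioms are due to Dong and Peters. Each requires that an accepted outcome remain accepted after the stated change.

- *Independence of losers:* a loser is deleted.
- *Monotonicity:* voters add approvals for winners.
- *Robustness to fully satisfied voters:* some voters $i$ replace $A_i$ by a subset of $A_i\cap W$.
- *Independence of approval swaps:* voters change which winners they approve, but not how many.

We call the first three the *basic axioms*.

## 3 Characterizing Lower Quota

### 3.1 Axioms for Proportionality Notions

Consider $m$ outcomes, called *districts*, with pairwise disjoint voters and candidates. Suppose that each has $n$ voters and $k$ seats. For $\delta=0$, their *union* consists of all their voters, ballots, candidates, and winners. For $\delta=1$, it also has $m-1$ further seats, filled by new candidates whom nobody approves. In either case, the union has $mn$ voters and $m(k+\delta)-\delta$ seats, so it has the same quota as each district.

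**Definition 2.** A notion $f$ is *regular* if it is

- *always satisfiable:* $f(\mathcal I)\ne\emptyset$ for every $\mathcal I$;
- *faithful:* if there is only one voter, every accepted committee contains $\min(k,|A_1|)$ candidates that she approves;
- *homogeneous:* $f(t\mathcal I)=f(\mathcal I)$ for all $t\ge 1$;
- *separable:* $f$ accepts a union if and only if it accepts every district.

For $\delta=0$, none of these axioms mentions a quota or compares groups of different sizes. Separability says that equal districts with equally many seats have no claims against one another. The following example shows how a quota nevertheless emerges.

**Example 1.** Let $\delta=0$, $n=100$, and $k=10$. Suppose that 30 voters approve the same two winners and one loser, while everybody else abstains. Adding two districts of abstainers gives an outcome with 300 voters and 30 seats. This outcome is also a union of ten districts with 30 voters and 3 seats each. One of these districts is unanimous and receives only two of its three candidates. A regular notion rejects that district, hence the union, and hence the original outcome.

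### 3.2 Deriving Lower Quota

The *active part* of an outcome is what remains after deleting all abstainers and all unapproved candidates. It records which of the remaining candidates are winners.

**Lemma 1.** *Let $f$ be always satisfiable and separable. If two outcomes have the same quota and the same active part up to renaming, then $f$ accepts both or neither.*

*Proof.* Call an outcome *blank* if all voters abstain. In such an instance, all committees are the same up to renaming. Hence $f$ accepts every blank outcome.

Let the two outcomes have parameters $(n,k)$ and $(n',k')$. Put $m=2(k'+\delta)$ and $m'=2(k+\delta)$. Join the first outcome with $m-1$ blank districts and the second with $m'-1$ blank districts. By separability, neither verdict changes.

Both unions have $2(k+\delta)(k'+\delta)-\delta$ seats. As their quotas agree, they also have equally many voters. Since $m,m'\ge2$, we can choose the blank districts so that both unions have equally many unapproved losers. The unions are then identical up to renaming. ∎

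We say that $f$ *tolerates $(s,x)$ at quota $q$* if it accepts an outcome of the following form. The quota is $q$, some $s\ge1$ voters share a ballot consisting of $x$ winners and one loser, and everybody else abstains. In the setting of Lemma 1, $f$ then accepts all outcomes of this form.

**Lemma 2.** *Let $f$ be regular and satisfy the basic axioms.*

*(a) If $f$ accepts an outcome with quota $q$, $c$ is a loser, and $\emptyset\ne S\subseteq N_c$, then $f$ tolerates $(|S|,|W(S)|)$ at quota $q$.*

*(b) If $f$ tolerates $(s,x)$ at quota $q$, then $s<(x+1+\delta)q$.*

*(c) If $f$ tolerates $(bs,\,b(x+1)-1)$ at quota $q$ for every $b\ge1$, then a set of $s$ voters is not $(x+1)$-large at quota $q$.*

*Proof.* (a) This is the reduction of Dong and Peters. Empty all ballots outside $S$, delete all losers except $c$, and let every voter in $S$ approve all of $W(S)$. The basic axioms allow these three steps.

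(b) Suppose that $s\ge(x+1+\delta)q$. Choose $t$ such that $tq$ is an integer, and let $s'=(x+1+\delta)tq\le ts$. By homogeneity and (a), $f$ tolerates $(s',x)$ at quota $tq$.

Consider the outcome with $x+1$ seats and exactly $s'$ voters, all of whom approve the same $x$ winners and one loser. Its quota is $tq$, so $f$ accepts it. By homogeneity, $f$ accepts the corresponding outcome with one voter. This contradicts faithfulness.

(c) By (b), we have $bs<(b(x+1)+\delta)q$ for all $b$. For $\delta=0$, this gives $s<(x+1)q$. For $\delta=1$, letting $b\to\infty$ gives $s\le(x+1)q$. ∎

**Theorem 3.** *Let $f$ be regular and satisfy the basic axioms. Then $\mathrm{LQ}(\mathcal I)\subseteq f(\mathcal I)$ for every party-list instance $\mathcal I$. If $\delta=0$, then $f\subseteq\mathrm{PJR+}$ and $f$ is a lower quota extension.*

*Proof.* **Part 1:** Let $W\in\mathrm{LQ}(\mathcal I)$. Consider a party $P$ with $s$ voters, $x$ winners, and $y\ge1$ losers. Its voters are not $(x+1)$-large. For either value of $\delta$, this means that
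$$k^*:=s(k+\delta)-\delta<n(x+1).$$
Build an instance with $k^*$ seats and $n$ disjoint parties, each having $s$ voters and $x+y$ candidates. It has more than $k^*$ candidates, and its quota is $ns/(k^*+\delta)=q$.

The notion $f$ accepts some committee in this instance. Since $k^*<n(x+1)$, some party has at most $x$ winners and thus at least $y$ losers. Empty the ballots of all other parties, and delete all losers except $y$ from this party. Then let its voters add common approvals for winners until they approve exactly $x$. This is possible because $k^*\ge k\ge x$. By the basic axioms, the result is accepted.

By Lemma 1, $f$ therefore accepts the outcome obtained from $(\mathcal I,W)$ by emptying all ballots other than $P$. Take the union of renamed copies of these outcomes, one for each party that contains a loser. If there is no such party, take a blank outcome with quota $q$. The result is accepted. Its active part is that of $(\mathcal I,W)$ after emptying all ballots contained in $W$. Hence the latter outcome is accepted too. Monotonicity restores the emptied ballots, so $W\in f(\mathcal I)$.

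**Part 2:** Let $\delta=0$, and let $f$ accept an outcome. By Lemma 2(a) and (b), every nonempty set $S$ of supporters of a loser satisfies $|S|<(|W(S)|+1)q$. Thus $f\subseteq\mathrm{PJR+}$. In particular, $f$ satisfies lower quota, and Part 1 gives equality on party lists. ∎

Consequently, regularity can be substituted for the lower quota hypotheses in both refinement theorems of Dong and Peters. The same holds for their exact characterizations, whose other hypotheses imply the basic axioms.

## 4 Characterizing PJR+ and EJR+

We now dispense with witness functions. The first axiom we need is the expansion condition of Sen (1971), which Dong and Peters discuss in an appendix.

**Definition 3.** A notion $f$ satisfies *expansion* if $W\in f(\mathcal I_{|C'})\cap f(\mathcal I_{|C''})$ implies $W\in f(\mathcal I_{|C'\cup C''})$.

For the second axiom, consider a party that could have received another seat in an accepted outcome but did not. The notion has thereby declared that the party has no claim to that seat. If its voters obtain an additional winner of their own anyway, they are overrepresented. They should then add no weight to any complaint, whatever else they approve.

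**Definition 4.** Suppose that $f$ accepts $(\mathcal I,W)$. Let $G\neq\emptyset$ be a set of voters with a common ballot $P\not\subseteq W$, such that nobody outside $G$ approves a member of $P$. Let $w$ be a winner whom nobody approves.

The notion is *robust to overrepresented voters* if $W$ always remains accepted when the voters in $G$ switch to arbitrary ballots containing $(P\cap W)\cup\{w\}$. It is *weakly robust* if this holds whenever the new ballots also contain $W(N\setminus G)$.

The following observation lets us avoid rounding problems.

**Lemma 4.** *For every $n$ and every rational $q>0$, there is an integer $t\ge 1$ such that $tq$ is an integer, $tq\ge2$, and $ts\le\ell(tq-1)$ for all integers $0\le s\le n$ and $\ell\ge1$ with $s<\ell q$.*

*Proof.* For each $s$, it suffices to consider the least admissible $\ell$. The finitely many resulting conditions $t(\ell q-s)\ge\ell$ hold for every large $t$. ∎

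**Theorem 5.** *Let $\delta\in\{0,1\}$.*

*(a) PJR+ is the only regular notion that satisfies the basic axioms, expansion, and robustness to overrepresented voters.*

*(b) EJR+ is the only regular notion that satisfies the basic axioms, expansion, weak robustness to overrepresented voters, and independence of approval swaps.*

*Proof.* Proposition 9 in Appendix A shows that the two notions satisfy their axioms. Let $f$ satisfy either list.

**Part 1: $f$ refines the respective notion.** Suppose that $f$ tolerates $(s,x)$ and $(s',x')$ at quota $q$. By Lemma 1, we may realize these by two districts of the same size, each with an unapproved winner. Their union is accepted.

Let the second group switch to the ballot consisting of the first group's loser, all $x+x'$ approved winners, and one unapproved winner. Weak robustness allows this change. By Lemma 2(a), $f$ now tolerates $(s+s',\,x+x'+1)$ at quota $q$.

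By induction, tolerating $(s,x)$ implies tolerating $(bs,\,b(x+1)-1)$ for every $b$. Lemma 2(a) and (c) therefore give $f\subseteq\mathrm{PJR+}$.

In case (b), we finish as Dong and Peters do. Suppose that an accepted outcome violates EJR+ through $S$ and $\ell$. Swap approvals so that each voter in $S$ approves an initial segment of a fixed ordering of $W$. The outcome stays accepted, but now $|W(S)|<\ell$. This contradicts $f\subseteq\mathrm{PJR+}$.

**Part 2: $f$ coarsens the respective notion.** Let $W=\{w_1,\dots,w_k\}$ satisfy PJR+ in case (a), or EJR+ in case (b). If $C=W$, then $W$ is accepted by satisfiability. Otherwise, by expansion, we may assume that $C=W\cup\{c\}$.

Choose $t$ as in Lemma 4. Let $r=tq-1$ if $\delta=0$, and let $r=tq$ if $\delta=1$. Then $r$ voters are not 1-large in $t\mathcal I$, and
$$t|S|\le\ell r\quad\text{whenever $S$ is not $\ell$-large in }\mathcal I.\tag{1}$$
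By homogeneity, it suffices to show that $W\in f(t\mathcal I)$. We partition the supporters of $c$ in $t\mathcal I$ into possibly empty groups $G_0,\dots,G_k$ of size at most $r$.

In case (a), we require that the voters in $G_j$ approve $w_j$ for each $j\ge1$. Consider a nonempty set of supporters, and let $S$ be the set of their originals in $\mathcal I$. Together they may enter $|W(S)|+1$ groups, including $G_0$. By PJR+ and (1), they number at most $(|W(S)|+1)r$. Hall's theorem, with $r$ places in each group, gives the partition.

In case (b), we require that the voters in $G_j$ approve at least $j$ winners. By EJR+ and (1), at most $jr$ supporters approve fewer than $j$ winners, for $j=1,\dots,k+1$. Sort the supporters by increasing number of approved winners and cut the list into blocks of size $r$. This gives the partition.

Now let $d_0=c$, and introduce new losers $d_1,\dots,d_k$. Consider the profile in which $G_j$ approves only $d_j$ and all other voters abstain. This is a party-list profile in which no party is 1-large. By Theorem 3, $f$ accepts $W$ there.

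For $j=1,\dots,k$ in turn, change the ballots of $G_j$ to
$$\{c,w_j\}\ \text{ in case (a)},\qquad \{c,w_1,\dots,w_j\}\ \text{ in case (b)}.$$
At step $j$, nobody approves $w_j$ yet, and only $G_j$ approves $d_j$. Moreover, all winners approved so far lie in $\{w_1,\dots,w_{j-1}\}$. Hence robustness applies in case (a), and weak robustness applies in case (b).

Delete $d_1,\dots,d_k$. In case (b), swap approvals so that each voter in $G_j$ approves $j$ of the winners that she approves in $t\mathcal I$. In both cases, $c$ now has the same supporters as in $t\mathcal I$, and only approvals for winners are missing. Monotonicity gives $W\in f(t\mathcal I)$. ∎

## 5 Characterizing the Core and the Sub-Core

### 5.1 Characterizing Refinements of the Core

Monotonicity allows a voter to add approvals for winners. We strengthen it by allowing any new approvals, as long as each is matched by an additional approved winner. The committee may change at the same time.

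**Definition 5.** A notion $f$ satisfies *compensated monotonicity* if the following holds. Let $W\in f(N,A,C,k)$, and let $W'$ be a committee in an instance $(N,A',C',k)$ such that
$$|A_i'\setminus A_i|\le|A_i'\cap W'|-|A_i\cap W|\quad\text{for all } i\in N.$$
Then $W'\in f(N,A',C',k)$.

This one change raises the conclusion of the refinement theorem of Dong and Peters from PJR+ to the core.

**Theorem 6.** *Every notion that satisfies lower quota, robustness to fully satisfied voters, and compensated monotonicity refines the core. The core satisfies all three axioms.*

*Proof.* **Part 1:** Suppose that $f$ accepts an outcome in which an $\ell$-large set $S$ prefers a set $T$ of size $\ell$. Then $\ell\le k$. We first empty all ballots outside $S$.

Pick $c\in T$ and a set $D$ of $k-\ell+1$ new candidates. Let $C'=T\cup D$ and $W'=C'\setminus\{c\}$. Set $A'_i=T$ for $i\in S$ and $A'_i=D$ otherwise. For $i\in S$, we have
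$$|A'_i\setminus A_i|=\ell-|A_i\cap T|\le\ell-1-u_i=|A'_i\cap W'|-u_i.$$
For all other voters, both sides of the condition in Definition 5 equal $|D|$. Thus $f$ accepts $W'$. However, party $T$ has an $\ell$-large support and only $\ell-1$ winners, contradicting lower quota.

**Part 2:** The core satisfies lower quota because it refines PJR+. A voter whose ballot lies in $W$ prefers no set, which gives robustness to fully satisfied voters. Finally, suppose in Definition 5 that voter $i$ prefers $T$ in the new outcome. Then
$$|A_i\cap T|\ge|A'_i\cap T|-|A'_i\setminus A_i|>|A'_i\cap W'|-|A'_i\setminus A_i|\ge|A_i\cap W|.$$
So she preferred $T\cap C$ in the old outcome, and no new violation arises. ∎

### 5.2 Exact Characterizations

Maskin monotonicity says that an outcome stays acceptable if it does not fall in any voter's ranking. We use a version for coalitions: an outcome stays acceptable if no coalition finds it cheaper to improve on it.

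**Definition 6.** A notion $f$ is *cost monotone* for $\kappa$ if the following holds for any two outcomes with the same voters and the same number of seats. If $f$ accepts the first, and every nonempty set of voters has at least the same cost in the second, then $f$ accepts the second. Cost monotonicity for $\kappa^{\subset}$ is defined analogously.

This axiom sets no threshold. It also allows the costs of different coalitions to be summed, averaged, or otherwise combined. For $\kappa$, it is satisfied by justified representation, which concerns only sets of cost 1, and by weak Pareto optimality, which requires $\kappa(N)>k$.

Either version implies the basic axioms. Indeed, no cost decreases when a loser is deleted, when approvals for winners are added, or when a ballot is replaced by a set of winners.

For the Droop quota, we also need a weak form of continuity. A notion is *continuous* if, whenever $W\notin f(\mathcal I)$, there is a $t$ such that $W$ is still rejected after one abstainer is added to $t\mathcal I$.

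The next lemma shows that satisfiability forces a notion to accept certain outcomes in which nobody is represented at all.

**Lemma 7.** *Let $f$ be always satisfiable and separable, and let it satisfy the basic axioms. Then $f$ accepts every outcome in which no winner is approved and every loser has fewer than $q$ supporters.*

*Proof.* Let $r=\lceil q\rceil-1<q$. If $r=0$, the outcome is blank and hence accepted. Otherwise, build an instance with $mn$ voters and $m(k+\delta)-\delta$ seats, so that its quota is $q$. For every nonempty set $R$ of at most $r$ voters, include $|C|+m(k+\delta)$ candidates with support exactly $R$.

The notion accepts some committee in this instance. The number of voters who approve none of its members is at least
$$mn-r\,m(k+\delta)=m(k+\delta)(q-r).$$
For large $m$, this is at least $n$. Identify $n$ such voters with $N$.

For each approved loser $c$ of the given outcome, choose a separate candidate with support $N_c$. These candidates are losers, since their supporters approve no winner. Delete all other losers and empty all ballots outside $N$. The resulting outcome is accepted. It has the same quota and active part as the given one, so Lemma 1 applies. ∎

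**Theorem 8.** *Let $K$ be the core with cost function $\kappa$, or the sub-core with cost function $\kappa^{\subset}$. Let $f$ be always satisfiable, homogeneous, separable, and cost monotone for that function.*

*(a) If $\delta=0$ or $f$ is continuous, then $K\subseteq f$.*

*(b) If $f$ is faithful, then $f\subseteq K$.*

*For the Hare quota, $K$ is the only regular cost monotone notion. For the Droop quota, it is the only such notion that is also continuous.*

*Proof.* We write $\kappa$ for the relevant cost function. Proposition 9 shows that $K$ satisfies the axioms, so it remains to prove (a) and (b).

**Part 1: proof of (a).** First consider an outcome $(\mathcal I,W)$ such that
$$|S|<\kappa(S)\,q\quad\text{for every nonempty } S\subseteq N.\tag{2}$$
Choose $t$ as in Lemma 4, and let $r=tq-1$. Define an auxiliary outcome on the voters of $t\mathcal I$. It has $k$ unapproved winners and, for every nonempty set $R$ of at most $r$ voters, one loser with support $R$. Its quota is $tq$, so $f$ accepts it by Lemma 7.

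Let $S'$ be a nonempty set of voters in $t\mathcal I$, and let $S$ be the set of their originals. In the auxiliary outcome, a single approved candidate improves a voter in either sense. Hence the cost of $S'$ there is at most $\lceil|S'|/r\rceil$.

In $(t\mathcal I,W)$, the cost of $S'$ is $\kappa(S)$. If it is finite, then (2) and Lemma 4 give
$$|S'|\le t|S|\le\kappa(S)\,r,$$
so $\kappa(S)\ge\lceil|S'|/r\rceil$. Thus every set costs at least as much in $(t\mathcal I,W)$ as in the auxiliary outcome. Cost monotonicity gives $W\in f(t\mathcal I)$, and homogeneity gives $W\in f(\mathcal I)$.

For $\delta=0$, condition (2) is the definition of $K$, and we are done. For $\delta=1$, suppose that $W\in K(\mathcal I)\setminus f(\mathcal I)$. By continuity, $f$ rejects $W$ in some $t\mathcal I$ with one additional abstainer. This instance has quota greater than $tq$. A set containing the abstainer has infinite cost, and any other set of cost $\ell$ has at most $\ell tq$ members. So this outcome satisfies (2) and is accepted, a contradiction.

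**Part 2: proof of (b).** Suppose that $f$ accepts an outcome in which a set $S$ of cost $\ell$ is $\ell$-large. Then $\ell\le k$. For $b\ge1$, the union of $b$ renamed copies of this outcome is accepted. Let $S_b$ consist of the $b$ copies of $S$. Every nonempty subset of $S_b$ has cost at most $b\ell$.

Define a second outcome with the same voters and number of seats. In it, the voters in $S_b$ share a ballot of $b\ell-1$ winners and one loser, and everybody else abstains. There are enough seats, since the union has at least $bk$. Nonempty subsets of $S_b$ now cost exactly $b\ell$, and all other nonempty sets have infinite cost. By cost monotonicity, the second outcome is accepted.

Hence $f$ tolerates $(b|S|,\,b\ell-1)$ at quota $q$ for every $b$. By Lemma 2(c), $S$ is not $\ell$-large, a contradiction. ∎

Part (a) identifies the core as the *strongest* notion satisfying four axioms, none of which demands any representation. This answers a question of Dong and Peters. Appendix B shows that, for the Hare quota, the five axioms of the exact characterization are independent.

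## 6 Discussion, Limitations, and Future Work

PJR+, EJR+, the sub-core, and the core all rest on the same four regularity axioms. For the Hare quota, these explain where the threshold $n/k$ comes from. The Droop results give a weaker justification of their threshold, because the extra seats in the union are chosen to match it.

The remaining axioms determine which complaints count. Expansion says that losers can be examined one at a time, and it is the axiom that separates PJR+ from the sub-core. Cost monotonicity is a strong requirement, since it fixes the information that a notion may use. One might hope to replace it by the basic axioms together with the requirement that verdicts depend only on costs. Proposition 11 shows that this fails. We do not know whether it succeeds when compensated monotonicity is added.

We have not proved that all axioms in Theorem 5 are independent, or that continuity is needed for the Droop core. It would also be interesting to extend the approach to participatory budgeting and to notions that limit overrepresentation.

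## A Missing Proofs

We rely on two existence theorems. Every instance has a committee satisfying Droop-EJR+ (Casey and Elkind, 2025, Theorem 1). Every instance has a committee in the Droop core (Becker et al., 2026). These are the notions of Definition 1 with $\delta=1$.

**Proposition 9.** *PJR+, EJR+, the sub-core, and the core satisfy their axioms in Theorems 5 and 8. The sub-core is also robust to overrepresented voters.*

*Proof.* **Satisfiability.** Each Droop notion refines its Hare counterpart. The two existence theorems and the inclusions in Section 2.2 thus cover all cases.

**Faithfulness.** A single voter is $k$-large. If she approves a loser and fewer than $k$ winners, then PJR+ is violated. All four notions refine PJR+.

**Homogeneity.** A violating set in $\mathcal I$ gives one in $t\mathcal I$ by taking all copies of its members. A violating set in $t\mathcal I$ gives one in $\mathcal I$ by taking the originals.

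**Separability.** A union has the same quota as its districts, so a violation in a district persists in the union. Conversely, a set violating PJR+ or EJR+ supports one loser and hence lies in one district. For the core and the sub-core, the cost of a set is the sum of the costs of its nonempty parts in the districts. By (Q), one of these parts is a violating set.

**Cost monotonicity and continuity.** The first is immediate for the core and the sub-core. For the second, if $|S|>\ell n/(k+1)$, then $t|S|>\ell(tn+1)/(k+1)$ for large $t$.

**Basic axioms, swaps, and expansion.** For PJR+ and EJR+, a set that is violating after any of the three basic changes was already violating before it. For EJR+, swaps change neither the numbers $u_i$ nor the supporters of losers. Expansion holds because a violation involves only one loser.

**Robustness of PJR+ and the sub-core.** A sub-core violation consists of a set $T$ and a $|T|$-large set $S$ that inclusion-prefers it. PJR+ violations correspond to the case in which $T$ contains exactly one loser.

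Use the notation of Definition 4, and let $x=|P\cap W|$. Since the original outcome satisfies PJR+, $G$ is not $(x+1)$-large. Suppose that $(S,T)$ is a violation after the change. Then $S$ meets $G$, as otherwise the violation existed before. So $T$ contains a loser and the $x+1$ winners in $(P\cap W)\cup\{w\}$. Nobody outside $G$ approves these winners, so $S\setminus G$ inclusion-prefers the rest of $T$. By (Q), $S\setminus G$ is $(|T|-x-1)$-large. This is a violation in the original outcome with the same losers, a contradiction.

**Weak robustness of EJR+.** Again $G$ is not $(x+1)$-large. Let $U=|W(N\setminus G)|$. After the change, each voter in $G$ approves at least $U+x+1$ winners. A new violation $(c,\ell,S)$ must involve such a voter, so $\ell\ge U+x+2$. By (Q), $S\setminus G$ is $(\ell-x-1)$-large. Its members support $c$ and each approve at most $U<\ell-x-1$ winners. This is a violation in the original outcome, a contradiction. ∎

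## B Robustness of the Characterizations

Throughout this appendix, $\delta=0$. Let $E$ be the outcome with ballots $\{a\}$, $\{b\}$, $\{a,b,w\}$ and committee $\{w,w'\}$. Its quota is $3/2$. Every pair of voters has cost 2 under both cost functions, while $\kappa(N)=2$ and $\kappa^{\subset}(N)=3$. Thus $E$ is in the sub-core but not in the core, and $N$ is its only violating set.

### B.1 Necessity of the Axioms

**Proposition 10.** *The five axioms that characterize the core are independent, and so are those that characterize the sub-core. In Theorem 5(a), neither expansion nor robustness to overrepresented voters can be omitted.*

*Proof.* For each omitted axiom, we give a notion other than $K$ that satisfies the remaining four.

- *Satisfiability:* reject every outcome.
- *Faithfulness:* accept every outcome.
- *Homogeneity:* use $K$ if $n\le k$, and accept every outcome otherwise. Taking unions preserves $n/k$, so this notion is separable.
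- *Separability:* use the Droop version of $K$. Unlike $K$, it rejects the committee $\{b\}$ for the ballots $\{a\},\{a\},\{b\}$.
- *Cost monotonicity:* use the sub-core in place of the core, and conversely. They differ on $E$.

For Theorem 5(a), EJR+ satisfies every axiom except robustness, and it is strictly finer than PJR+ (Brill and Peters, 2023). The sub-core satisfies every axiom except expansion. It differs from PJR+ on the ballots $\{a,b\},\{a,c\}$ with committee $\{a,d,e\}$, which only PJR+ accepts. ∎

### B.2 Dependence on Costs Is Not Enough

**Proposition 11.** *There is a regular notion other than the core that satisfies the basic axioms and whose verdict depends only on $n$, $k$, and $\kappa$.*

*Proof.* For a set $S$ of finite cost, form a graph on the voters $i\in S$ with $\kappa(\{i\})=1$. These are the members of $S$ who approve no winner. Join $i$ and $j$ if $\kappa(\{i,j\})=1$, that is, if they approve a common loser. Let $\gamma(S)$ be the number of components. Call $S$ *decisive* if

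- $|S|>\kappa(S)q$, or
- $|S|=\kappa(S)q$ and either $\kappa(S)=1$ or $\gamma(S)<\kappa(S)$.

Let $f$ reject exactly the outcomes that have a decisive set. Then $f$ contains the core, so it is always satisfiable. It also accepts $E$, where $|N|=\kappa(N)q$ and $\gamma(N)=\kappa(N)=2$.

**Regularity.** A single voter has $\gamma\le1$, so she is decisive whenever her cost is at most $k$. This gives faithfulness.

Taking all copies of a set preserves $\kappa$ and $\gamma$. If a decisive set in $t\mathcal I$ contains some but not all copies of a voter, then its originals satisfy the strict inequality. This gives homogeneity.

For separability, note that $\kappa$ and $\gamma$ are additive over districts. Consider a decisive set in a union. Either one of its parts satisfies the strict inequality, or all its nonempty parts satisfy equality. In the latter case, additivity gives a part with $\kappa=1$ or $\gamma<\kappa$. Conversely, a decisive set in a district is decisive in the union.

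**Basic axioms.** We show that a decisive set $S$ stays decisive when one of the three changes is undone. Its members approve losers, so undoing the change for fully satisfied voters does not affect their ballots. Adding a loser can only lower costs and add edges.

Finally, suppose that a voter $j$ withdraws an approval for a winner. Let $T$ attain $\kappa(S)$ before the change. All voters in $S$ still prefer $T$, so the cost does not rise. The graph changes only if $j\in S$ had exactly one approved winner. In that case, she approved at least two members of $T$.

Every vertex of the new graph approves a loser in $T$, and vertices approving the same loser are adjacent. If $T$ contains a winner, it has fewer than $|T|$ losers. Otherwise, $j$ still approves two losers in $T$, whose supporters in the graph lie in one component. In both cases, the new graph has fewer than $|T|$ components. Hence $S$ remains decisive. ∎
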